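\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist{noitemsep,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\EVAL}{\operatorname{EVAL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gb}{\mathcal G^{\mathrm{bip}}_{n,d}}
\newcommand{\Gr}{\mathcal G_{n,d}}

\title{\textbf{A dichotomy for graph homomorphisms with nonnegative weights on random regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the average-case complexity of the partition function $Z_A(\cdot)$ of a
symmetric nonnegative matrix $A$. Bulatov and Grohe determined the matrices for
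which $Z_A(\cdot)$ is \#P-hard, and Govorov, Cai and Dyer showed that hardness
persists on graphs whose degree is bounded in terms of $A$. We prove that it
persists on \emph{random} graphs of every fixed degree $d\ge3$. For each matrix on
the hard side of the Bulatov-Grohe dichotomy, no polynomial time algorithm computes
$Z_A(G)$ with high probability for a uniformly random $d$-regular bipartite graph
$G$, unless $k$-Clique has randomized polynomial time algorithms whose exponent is
independent of $k$. In particular the dichotomy holds on average under the
randomized Exponential Time Hypothesis. Zero entries and vertex weights are
allowed, and there is no restriction on the temperature. We obtain the same lower
bound on ordinary random regular graphs for ferromagnetic systems and for systems
in the tree uniqueness region. Thus counting the independent sets, or the proper
$4$-colorings, of a random cubic graph is hard.
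\end{abstract}

\section{Introduction}

A symmetric $q\times q$ matrix $A$ assigns to each graph $G=(V,E)$ the number
\[
Z_A(G)=\sum_{\xi:V\to[q]}\ \prod_{(u,v)\in E}A_{\xi(u),\xi(v)} .
\]
For an adjacency matrix this counts graph homomorphisms, with independent sets and
proper colorings as special cases. For a general nonnegative matrix it is the
partition function of a spin system, such as the Ising or Potts model.

The worst-case complexity of $Z_A(\cdot)$ is well understood. Dyer and
Greenhill~\cite{DG} classified $\{0,1\}$-matrices. Bulatov and Grohe~\cite{BG}
showed that a nonnegative matrix gives a \#P-hard problem unless it is
block-rank-$1$. Real and complex matrices followed~\cite{GGJT,CCL}. Govorov, Cai
and Dyer~\cite{GCD} proved that the Bulatov-Grohe dichotomy survives a bound,
depending on $A$, on the degree of $G$, and Cai and Govorov~\cite{CG} did the same
for complex weights. The nonnegative planar case was recently
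classified~\cite{LM,CT}.

The hard instances in these theorems are carefully built, and the theorems say
nothing about a typical graph of bounded degree. Typical graphs are locally trees
and are good expanders, and for \emph{approximate} counting this helps a great
deal. On random regular bipartite graphs there are efficient approximation
algorithms well beyond the uniqueness threshold~\cite{JKP,KOT,LLY}. It is
natural to ask whether exact counting also becomes easier on such graphs.

The standard route to average-case hardness is random self-reduction of a
polynomial. It applies to the permanent over a large field~\cite{Lipton,CPS}, and
Gamarnik and K{\i}z{\i}lda\u{g}~\cite{GK} applied it to the
Sherrington-Kirkpatrick partition function, where the input consists of random
weights with many digits. It also applies to counting cliques of a fixed size in
random graphs~\cite{GR,BBB}, where the polynomial has constant degree. Our problem
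has neither feature: the weights are fixed, and the degree grows with the graph.
We know of no previously published reduction from a worst-case problem to
$Z_A(\cdot)$ on random regular graphs, for any $A$.

Our main result is that the entire Bulatov-Grohe dichotomy holds on random
$d$-regular bipartite graphs, for every $d\ge3$. If $A$ is block-rank-$1$, the
problem is tractable on all graphs. Otherwise an algorithm that is correct on
almost all $d$-regular bipartite graphs would solve $k$-Clique in the worst case,
in polynomial time with an exponent independent of $k$. We prove the same for
ordinary random regular graphs when the system is ferromagnetic or has a unique
Gibbs measure on the regular tree.

The gadgets of the worst-case theory cannot be used here, because they contain many
short cycles. Instead we plant a graph with very long cycles, called the
\emph{host}, which encodes the clique instance. The result is statistically
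indistinguishable from a random regular graph. The price is that almost every host
vertex is joined to the random remainder, the \emph{bulk}, and that the host has
only a tiny effect on the partition function. Three ideas recover this effect.

First, we rewire small trees in the host and add up the resulting partition
functions with the coefficients of the cumulant formula. This cancels the lower
order terms in all phases of the bulk at once, although we do not know the phases.
Second, a system with finitely many spins is not Gaussian, so some cumulant of
order at least three survives. A counting argument then finds a network of these
cumulants that has a nonzero value and a large clique minor. Third, the
fluctuations of the bulk can imitate any single link of the host. We encode the
instance redundantly, so that imitating a clique takes many such accidents. The
reduction makes a number of queries that depends only on $k$.

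Our description of the phases by induced matrix norms, and the second moment
analysis based on it, come from Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV},
following Mossel, Weitz and Wormald~\cite{MWW}. We reprove what we need, since we
must allow degenerate phases and infinitely many phases. The expansion around a
phase is a form of the loop series~\cite{CC}, and the encoding of cliques along a
minor follows Grohe~\cite{Grohe}.

\section{Preliminaries}

Matrix entries are real algebraic numbers, and $[r]=\{1,\dots,r\}$.

\begin{definition}
Let $A$ be a symmetric nonnegative $q\times q$ matrix and $D$ a positive diagonal
matrix. The problem $\EVAL(A,D)$ asks, given $G=(V,E)$, for
\[
Z_{A,D}(G)=\sum_{\xi:V\to[q]}\ \prod_{w\in V}D_{\xi(w)}\prod_{(u,v)\in E}A_{\xi(u),\xi(v)} .
\]
\end{definition}

The \emph{support} of a matrix is the bipartite graph on its rows and columns
whose edges are the nonzero entries. A \emph{block} is the submatrix on a
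connected component of the support that has an edge. The matrix is
\emph{block-rank-$1$} if all its blocks have rank one. This agrees with the
definition in~\cite{BG,GCD}.

\begin{theorem}[Bulatov and Grohe~\cite{BG}; Govorov, Cai and Dyer~\cite{GCD}]\label{thm:gcd}
If $A$ is block-rank-$1$, then $\EVAL(A,D)$ is in polynomial time. Otherwise it is
\#P-hard on simple graphs of degree at most some $\Delta=\Delta(A,D)$.
\end{theorem}

Let $\Gb$ be the uniform distribution on simple $d$-regular bipartite graphs with
$n$ left and $n$ right vertices. Let $\Gr$ be the uniform distribution on simple
$d$-regular graphs with $n$ vertices, $n$ even. In the corresponding
\emph{configuration models}, each vertex has $d$ half-edges, which are matched
uniformly at random (left to right, in the bipartite model). Conditioned on being
simple, these models give $\Gb$ and $\Gr$. For $d\ge3$ they are connected with
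probability $1-o(1)$. The numbers of short cycles converge to independent Poisson
variables, with all moments. See~\cite{Wormald}.

\begin{definition}
$\EVAL(A,D)$ is \emph{easy on} $\Gb$ if some randomized polynomial time algorithm
outputs $Z_{A,D}(G)$ with probability $1-o(1)$, taken over $G\sim\Gb$ and its own
coins. The definition for $\Gr$ is the same.
\end{definition}

\begin{hypothesis}\label{hyp}
There is no constant $C$ such that, for every fixed $k$, $k$-Clique on $M$-vertex
graphs has a bounded-error randomized algorithm with running time $O(M^C)$.
\end{hypothesis}

This is a randomized form of $\mathrm{FPT}\ne\mathrm W[1]$. It follows from the
randomized Exponential Time Hypothesis~\cite{CHKX}.

For a partition $\pi$ of $[r]$ put $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. The joint
cumulant of random variables $f_1,\dots,f_r$ is
$\sum_\pi\mu(\pi)\prod_{X\in\pi}\E\prod_{a\in X}f_a$. Mixed cumulants of
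independent families vanish, and this is a formal identity~\cite{Speed}. Namely,
suppose $\varphi(\emptyset)=1$ and $\varphi(X)=\varphi(X\cap U)\varphi(X\setminus U)$
for all $X\subseteq[r]$, where $\emptyset\ne U\subsetneq[r]$. Then
\begin{equation}\label{eq:cum}
\sum_\pi\mu(\pi)\prod_{X\in\pi}\varphi(X)=0 .
\end{equation}
In particular $\sum_\pi\mu(\pi)=0$ for $r\ge2$.

We use two further results.

\begin{theorem}[Norine, Seymour, Thomas and Wollan~\cite{NSTW}]\label{thm:small}
For every $t$ there is $C_t$ such that, for all $m$, at most $m!\,C_t^m$ simple
graphs on $[m]$ have no $K_t$ minor.
\end{theorem}

\begin{theorem}[{\L}ojasiewicz; see {\cite[Cor.~2.6.7]{BCR}}]\label{thm:loj}
Let $f\ge0$ be a continuous semialgebraic function on a compact semialgebraic set,
with nonempty zero set $Z$. Then $f(x)\ge c\operatorname{dist}(x,Z)^C$ for some
constants $c,C>0$.
\end{theorem}

\section{Dichotomy for random regular graphs}

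\begin{theorem}\label{thm:main}
Let $A$ be a symmetric nonnegative matrix, $D$ a positive diagonal matrix, and
$d\ge3$. If $A$ is block-rank-$1$, then $\EVAL(A,D)$ is in polynomial time.
Otherwise, assuming Hypothesis~\ref{hyp}, $\EVAL(A,D)$ is not easy on $\Gb$.
\end{theorem}

As in~\cite{GCD}, a zero vertex weight can be handled by deleting the spin that
carries it. The theorem applies, for every $d\ge3$, to independent sets, to
$q$-colorings with $q\ge3$, and to the Ising and Potts models at every positive
finite temperature.

For graphs that need not be bipartite we require one condition. Put $p=d/(d-1)$,
and for a nonnegative matrix $B$ put
\begin{equation}\label{eq:norm}
\|B\|=\max\{u^TBv:\ u,v\ge0,\ \|u\|_p=\|v\|_p=1\}.
\end{equation}

\begin{theorem}\label{thm:nonbip}
Let $d\ge3$, and suppose that $A$ has connected support and rank at least $2$.
Suppose that for $B=D^{1/d}AD^{1/d}$ the maximum in \eqref{eq:norm} is attained
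with $u=v$. Then, assuming Hypothesis~\ref{hyp}, $\EVAL(A,D)$ is not easy on $\Gr$.
\end{theorem}

The condition on the maximum holds if $A$ is positive semidefinite, and it holds if the Gibbs
measure on the $d$-regular tree is unique. So it covers the ferromagnetic Ising
and Potts models at all temperatures and fields, $q$-colorings for
$q\ge d+1$~\cite{Jonasson}, and independent sets for $d\le5$~\cite{Weitz}.

These are superpolynomial lower bounds, and we do not prove \#P-hardness on
average. We also leave open the case of $\Gr$ when no maximizer is symmetric.

Appendix~\ref{app:tract} treats the tractable case. Appendix~\ref{app:tech} proves
three technical lemmas that are used in Section~\ref{sec:hard}.
Appendix~\ref{app:nonbip} proves Theorem~\ref{thm:nonbip}.

\section{Hardness proof}\label{sec:hard}

Assume that $A$ is not block-rank-$1$ and that $\EVAL(A,D)$ is easy on $\Gb$. Fix
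$k\ge2$. The input is a simple graph $\Gamma$ with $M$ vertices, and $\cN$ denotes
its number of ordered $k$-cliques. We will decide whether $\cN>0$. We assume that
$M$ is large in terms of $k$.

Constants written $C,c,C_0,C_1,\dots$ are positive and depend only on $A$, $D$ and
$d$. \emph{They do not depend on $k$.} A dependence on $k$ is shown by a subscript
$k$.

On a $d$-regular graph the vertex weights can be moved to the edges, which
replaces $A$ by $D^{1/d}AD^{1/d}$. For a block $B$ of this matrix, let $Z_B(G)$ be
the partition function in which left vertices take rows of $B$ and right vertices
take columns. If $G$ is connected, bipartite and $d$-regular, then
\begin{equation}\label{eq:blocks}
Z_{A,D}(G)=\sum_BZ_B(G).
\end{equation}
A block of rank one contributes a number that depends only on $n$. We call the
other blocks \emph{hard}. Until Section~\ref{sec:red} we fix a hard block $B$ and
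scale it so that $\|B\|=1$.

\subsection{Phases}

A \emph{phase} of $B$ is a maximizer $\omega=(u,v)$ of \eqref{eq:norm}. Put
$\alpha_i=u_i^p$, $\beta_j=v_j^p$, and $\rho_\omega(i,j)=u_iB_{ij}v_j$. We call a
function \emph{centered} if it has mean zero.

\begin{lemma}\label{lem:phases}
\begin{enumerate}[label=(\alph*)]
\item The phases form a compact set of pairs of positive vectors, and $\rho_\omega$
is a probability distribution with marginals $\alpha$ and $\beta$.
\item Let $P:L^2(\beta)\to L^2(\alpha)$ be conditional expectation under
$\rho_\omega$, and let $\lambda=\lambda_\omega$ be its norm on centered functions.
Then $c\le\lambda\le1/(d-1)$.
\item The matrix $B\otimes B$ has connected support and norm $1$. Its phases are
the tensor products of two phases of $B$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:tech}. Put
\[
K(i,j)=\frac{\rho_\omega(i,j)}{\alpha_i\beta_j}=B_{ij}(\alpha_i\beta_j)^{-1/d},
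\]
and let $Q$ be the restriction of $PP^*$ to centered functions. It is positive
semidefinite, with largest eigenvalue $\lambda^2$.

On a bipartite graph, $\E_\omega$ denotes expectation over independent spins
$\sigma_x$, with law $\alpha$ on the left and $\beta$ on the right. On a forest,
$\prod_{xy}K(\sigma_x,\sigma_y)$ is a probability density. It is the density of the
Markov field in which every edge has law $\rho_\omega$.

\subsection{The gadgets $\cT[\pi]$}

A \emph{connector} is a bipartite tree $\cT$ of maximum degree at most $3$,
together with $r\ge2$ left leaves, called \emph{terminals} and numbered by $[r]$.
For $X\subseteq[r]$, let $w_X$ be the density, with respect to
$\alpha^{\otimes X}$, of the spins at $X$ under the Markov field on $\cT$. Define
\[
\kappa_\cT=\sum_\pi\mu(\pi)\prod_{X\in\pi}w_X .
\]
By \eqref{eq:cum}, $\kappa_\cT$ is centered in each variable. The number
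$\kappa_\cT(f):=\langle\kappa_\cT,f^{\otimes r}\rangle$ is the joint cumulant of
the values of $f$ at the terminals. For the path with two edges, which we call the
\emph{repeater}, $\kappa_\cT$ is the kernel of $Q$.

For a partition $\pi$ of $[r]$, the gadget $\cT[\pi]$ consists of the $r$ terminals
and $r$ disjoint copies of the rest of $\cT$. A terminal in the $j$th part of $\pi$
is joined to the $j$th copy of its neighbor. Given the spins at the terminals, the
expectation of $\prod K$ over this gadget is $\prod_{X\in\pi}w_X$. The vertex set
and the number of edges of $\cT[\pi]$ do not depend on $\pi$.

Take two copies of a rooted binary tree with $2q$ leaves, subdivide every edge
once, and join the roots by a path of length $2\tau$. Place the leaves on the left.
Let $\mathfrak F$ be the finite family of connectors obtained by choosing
$\tau\in[2q+1]$ and a set of at least three leaves as terminals. So $3\le r\le4q$.

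\begin{lemma}\label{lem:nongauss}
For every phase, and every unit vector $f$ with $Qf=\lambda^2f$, some
$\cT\in\mathfrak F$ has $|\kappa_\cT(f)|\ge c$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that these cumulants are not all zero. Suppose
they are. Let $m(\tau)$ be the expectation of the product of $f$ over all $4q$
leaves. The values of $f$ at two leaves at distance $i$ have covariance
$\lambda^i$. By the moment-cumulant formula, $m(\tau)$ is a sum over the pairings
of the leaves. Grouping the pairings by the number $2j$ of pairs that cross the
middle path gives
\[
m(\tau)=\sum_{j=0}^qc_j\lambda^{4j\tau},
\]
with all $c_j>0$ independent of $\tau$. On the other hand
$m(\tau)=\langle g,(PP^*)^\tau g\rangle$, where $g$ is the conditional expectation
of the product over one half, given its root. So $m(\tau)$ is also a combination of
at most $q$ exponentials in $\tau$ with positive bases. Up to $2q+1$ distinct such
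exponentials are linearly independent on $[2q+1]$, a contradiction.
\end{proof}

Let $L$ be a multiple of $(4q)!$. For $\cT\in\mathfrak F$, take $2L/r$ nodes, each
with $r$ numbered half-edges. A perfect matching $H$ of these half-edges is an
$r$-regular multigraph with $L$ edges. For an integer $b\ge1$, let
$\val_\omega(\cT,H)$ be the contraction of the tensor network that has
$\kappa_\cT$ at each node and $(Q/\lambda^2)^b$ on each edge. Then
$|\val_\omega|\le C^L$. We call $(\cT,H)$ a \emph{design} if $H$ has a $K_{k^2}$
minor.

\begin{lemma}\label{lem:design}
There is $L=L_k$ such that, for every hard block, every phase and every $b$,
\[
\sum_{\text{designs }(\cT,H)}\val_\omega(\cT,H)\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
Let $g$ be a Gaussian vector of mean zero in the space of centered functions, with
covariance $(Q/\lambda^2)^b$. By Wick's formula,
\[
\sum_{\text{all }H}\val_\omega(\cT,H)=\E\,\kappa_\cT(g)^{2L/r}.
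\]
This is nonnegative, since $2L/r$ is even.

Take $f$ and $\cT$ as in Lemma~\ref{lem:nongauss}. Write $g=\xi f+g'$, with $\xi$
standard normal and independent of $g'$. Given $g'$, $\kappa_\cT(g)$ is a
polynomial in $\xi$ of degree $r$ with leading coefficient $\kappa_\cT(f)$. On at
least half of the interval $[\sqrt L,2\sqrt L]$, the point $\xi$ is at distance at
least $\sqrt L/(4r)$ from every root. The normal density on this interval is at
least $ce^{-2L}$. So for this $\cT$ the expectation is at least $(cL)^L$.

For every $\cT$ there are at most $2L/3$ nodes, and each simple graph on them
underlies at most $C^L$ matchings. By Theorem~\ref{thm:small}, the matchings with
no $K_{k^2}$ minor contribute at most $C_k^LL^{2L/3}$ in absolute value. The lemma
follows for large $L$.
\end{proof}

\subsection{The host graph}

Fix a design $(\cT,H)$, and let $r$ be the number of terminals of $\cT$. Choose
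disjoint, connected, pairwise adjacent sets of nodes $X_{i,j}$ of $H$, for
$i,j\in[k]$. For each $i$, choose a spanning tree of $\bigcup_jX_{i,j}$ that
contains a spanning tree of every $X_{i,j}$. Its edges are \emph{equality edges}.
For each $j$ and each $i<i'$, choose a \emph{test edge} between $X_{i,j}$ and
$X_{i',j}$. \emph{Layer $j$} consists of these test edges and the spanning trees of
$X_{1,j},\dots,X_{k,j}$. Different layers share no edge.

Every node has a set of \emph{items}. This set is $V(\Gamma)$ for a node in some
$X_{i,j}$, and a singleton otherwise. Every edge of $H$ has a set of \emph{allowed
pairs} of items at its ends. These are the equal pairs for an equality edge, the
pairs adjacent in $\Gamma$ for a test edge, and all pairs otherwise.

Subdivide every edge of $H$ by $s\ge2$ new nodes, whose items are the allowed pairs
of that edge. The constant $s$ is chosen later. Call the resulting graph $\Pi$, and
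call its $L'=(s+1)L$ edges \emph{bonds}.

An item gives a \emph{label} to each bond at its node. On a bond between two new
nodes, the label is the item itself. On a bond between an old and a new node, the
label is the item at the old node and the corresponding coordinate of the item at
the new node. A choice of one item per node is \emph{consistent} if the two labels
on every bond agree. Consistent choices correspond bijectively to ordered
$k$-cliques. The layers make this correspondence robust.

\begin{lemma}\label{lem:robust}
If $j$ nodes are deleted from $\Pi$, the remaining nodes have at most
$(1+\cN)M^{Cj}$ consistent choices.
\end{lemma}

\begin{proof}
Call an edge of $H$ spoiled if its path in $\Pi$, ends included, contains a deleted
node. At most $rj$ edges are spoiled. The surviving new nodes on spoiled edges form
at most $(r+1)j$ segments, each with at most $M^2$ choices. On an unspoiled edge,
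the items are determined by those at its ends.

Removing the spoiled edges splits the $k$ spanning trees into at most $k+rj$
components, and the item is constant on each. If $rj\ge k$, this leaves at most
$M^{2rj}$ choices. If $rj<k$, some layer has no spoiled edge. The items on that
layer form an ordered clique and fix $k$ of the components, which leaves at most
$\cN M^{rj}$ choices.
\end{proof}

A \emph{state} $\pi=(\pi_y)_y$ gives each node $y$ of $\Pi$ a partition of its
$r_y$ incident bonds. Put $\mu(\pi)=\prod_y\mu(\pi_y)$. There are $O_k(1)$ states.
The \emph{host} $F_\pi$ has three kinds of parts.

\begin{itemize}
\item \emph{Gadgets.} Each item of a node $y$ has its own gadget. This is
$\cT[\pi_y]$ if $y$ is old, and the repeater gadget for $\pi_y$ if $y$ is new. The
terminals of the gadget correspond to the bonds at $y$.

\item \emph{Pieces.} For each bond and each label there is a tree, called a
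\emph{piece}. It has a left root and one \emph{side} for each end of the bond. The
leaves of a side are the terminals, for this bond, of the items at that end that
give this label. There are at most $M$ of them.

To build a side, take a complete binary tree of depth $\lceil\log_2M\rceil$ and
join its top to the root by an edge. Replace every edge by a path of length $R$,
and extend every leaf by a \emph{leg}, a path of length $\ell$. Keep only the paths
from the root to as many leaves as are needed. Every terminal is then at distance
$h+\ell$ from the root, where $h=R(\lceil\log_2M\rceil+1)$.

\item \emph{Padding.} We add isolated vertices so that $F_\pi$ has exactly $M^3$
vertices on each side.
\end{itemize}

Here $C_0$ bounds the number of vertices in a gadget, and $R\ge80C_0$ is an even
constant. The length $\ell=\Theta(\log M)$ is even and is chosen in
Lemma~\ref{lem:host}. The gadgets and pieces have $O_k(M^2\log M)$ vertices, so
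almost all vertices are padding. The host is simple and bipartite, with maximum
degree at most $3$.

Give each host vertex $x$ another $d-\deg(x)$ half-edges, called \emph{slots}.
There are $N\le dM^3$ slots on each side. We name the slots independently of the
state. A slot at a vertex of a piece (terminals included) or of the padding always
stays at that vertex. Any other slot stays on its side and in the gadget of its
item.

\subsection{The host in a single phase}

A \emph{mark} consists of a slot and a spin. It stands for the indicator that the
vertex carrying the slot has that spin. For a list $I$ of marks, put
\[
\Xi_\omega(I)=\sum_\pi\mu(\pi)\ \E_\omega\Bigl[\prod_{xy\in E(F_\pi)}K(\sigma_x,\sigma_y)\ \prod_{\chi\in I}\chi\Bigr].
\]
Marks will describe the deviations of the bulk from a phase. From now on let
\[
b=(s+1)(\ell+h)+s,\qquad \theta_\omega=\lambda_\omega^{2bL}.
\]

\begin{lemma}\label{lem:host}
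There are constants $C_1$ and $C$, independent of $s$, such that if $\ell$ is the
least even integer above $C_1\log_2M$, then
\begin{align*}
\Xi_\omega(\emptyset)&=\theta_\omega\Bigl(\cN\val_\omega(\cT,H)+O_k\bigl((1+\cN)/M\bigr)\Bigr),\\
|\Xi_\omega(I)|&\le O_k(1)\,\theta_\omega\,(1+\cN)\,M^{C|I|}.
\end{align*}
\end{lemma}

\begin{proof}
Condition on the spins at all terminals. Each piece $P$ then contributes a function
$w_P$ of its terminals. Each node $y$ contributes a function $W_y$ of the terminals
of its items: the sum over $\pi_y$ of $\mu(\pi_y)$ times the product of the
contributions of its gadgets. The padding contributes a factor in $[0,1]$, which is
$1$ if $I=\emptyset$. We omit it.

For a function $G$ of independent spins, let $G_S$ be obtained by centering $G$ in
each variable in $S$ and integrating out the other variables. These components are
orthogonal and sum to $G$. Every terminal lies in one piece and belongs to one
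node, so
\begin{equation}\label{eq:S}
\Xi_\omega(I)=\sum_S\E_\omega\Bigl[\prod_P(w_P)_{S\cap P}\ \prod_y(W_y)_{S\cap y}\Bigr],
\end{equation}
where $S$ ranges over all sets of terminals. We use four facts. In each of them,
$S$ is a set of terminals of the piece or node in question.

\begin{enumerate}
\item[(P1)] $\|(w_P)_S\|_\infty\le C^{|S|}\lambda^{\ell j}$, where $j$ is the
number of terminals in $S$ whose legs carry no mark.

\item[(P2)] Suppose $P$ carries no mark. Then $(w_P)_S=0$ if $|S|=1$. If $S$
consists of one terminal from each side, then $(w_P)_S$ is the kernel of
$Q^{\ell+h}$, and is bounded by $C\lambda^{2(\ell+h)}$.

\item[(N1)] $\|(W_y)_S\|_\infty\le C^{1+|S|}$.

\item[(N2)] Suppose the gadgets of $y$ carry no mark and $|S|\le r_y$. Then
$(W_y)_S=0$, unless $S$ is the set of all terminals of one item. In that case
$(W_y)_S$ is the function $\kappa$ of the connector at $y$.
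\end{enumerate}

For (P1), condition on the Markov field above the legs. Each leg then contributes a
bounded nonnegative function of its terminal, with mean at most $1$. If the leg is
unmarked, centering this function makes it $O(\lambda^\ell)$. Fact (P2) is the
Markov property. For (N1), the gadgets that miss $S$ contribute factors in $[0,1]$,
and the others contribute bounded factors.

For (N2), let $S_i\subseteq[r_y]$ index the terminals of item $i$ that lie in $S$.
Integrating out the other terminals turns $W_y$ into
$\sum_\pi\mu(\pi)\prod_{X\in\pi}\varphi(X)$, where
$\varphi(X)=\prod_iw_{X\cap S_i}$ and the $i$th factor is evaluated at the
terminals of item $i$. If $S$ is not a whole item, then the sets $S_i$ either fail
to cover $[r_y]$, or partition it into at least two parts. In both cases
\eqref{eq:cum} applies. If $S$ is a whole item, we get $\kappa$ by definition.

Now let $t=|I|$, and consider a nonzero term of \eqref{eq:S}. Its \emph{excess} is
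$e=\sum_y\max(0,|S\cap y|-r_y)$. Call $y$ \emph{irregular} if $|S\cap y|>r_y$, or
if there is a mark in one of its gadgets or in a piece of one of its bonds. The
number $j$ of irregular nodes is at most $e+2t$.

By (N2), $S$ selects exactly one item at each regular node. By (P2), these items are
consistent on every bond between regular nodes. There are $O_k(1)$ choices for the
set of irregular nodes, and these nodes hold at most $rj+e$ terminals of $S$. By
Lemma~\ref{lem:robust}, the number of nonzero terms with excess $e$ is therefore at
most
\begin{equation}\label{eq:count}
O_k(1)\,(1+\cN)\,M^{C(e+t)} .
\end{equation}

By (N2), $2L'+e-rt\le|S|\le2L'+e$. At most $t$ legs are marked, and at most $rj$
bonds have an irregular end. Apply (P2) to the bonds between regular nodes, (P1) to
the other bonds, and (N1) to the nodes. The term is at most
\begin{equation}\label{eq:size}
O_k(1)\,C^e\lambda^{\ell(|S|-t)+2h(L'-rj)}
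\ \le\ O_k(\theta_\omega)\,M^{C(e+t)}\,2^{-\ell e}\,\lambda^{-(r+1)\ell t}.
\end{equation}
Here we used $c\le\lambda\le1/2$ and $h=O(\log M)$.

The exponents $C$ in \eqref{eq:count} and \eqref{eq:size} do not depend on $\ell$
or $s$. Choose $C_1\ge1$ so that each unit of excess reduces the product of the two
bounds by a factor of at least $M$. Summing over $e\ge0$ proves the second claim.

If $t=0$, the terms with $e\ge1$ sum to $O_k(\theta_\omega(1+\cN)/M)$. The nonzero
terms with $e=0$ come from consistent choices, and there are $\cN$ consistent
choices. For each of them, the pieces and repeaters along an edge of $H$ compose to
$Q^b$. So each contributes $\theta_\omega\val_\omega(\cT,H)$.
\end{proof}

\subsection{Averaging over the bulk}

Let $n=M^{C_2}$, with $C_2$ a large integer. Add $n_0=n-M^3$ \emph{bulk} vertices
to each side, with $d$ half-edges each. Choose one uniformly random matching of the
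left slots and bulk half-edges to the right slots and bulk half-edges. Combining
this \emph{same} matching with each host $F_\pi$ gives $d$-regular bipartite
multigraphs $G_\pi$. We study
\[
X_B=\sum_\pi\mu(\pi)Z_B(G_\pi).
\]

Suppose the slots are given spins, with $z_i$ left slots of spin $i$ and $z'_j$
right slots of spin $j$. Let $Y(z,z')$ be the expectation of the sum, over the bulk
spins, of the product of $B$ over the edges of the matching.

A \emph{type} is a nonnegative integer matrix $m$ on the support of $B$, with total
$dn_0$, whose row and column sums are multiples of $d$. Let $W(m)$ be the expected
contribution to $Z_B$, in the configuration model with $n_0$ vertices per side, of
the spin assignments whose edge counts are $m$. Given $\eta>0$, call $m$
\emph{central} if $m/(dn_0)$ is within $\ell_1$-distance $\eta$ of $\rho_\omega$
for some phase. Fix such a phase $\omega(m)$.

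The same definitions apply to $B\otimes B$, and we write $W_2$ for its weights. A
type of $B\otimes B$ has two marginals, which are types of $B$. They are central
if it is.

\begin{lemma}\label{lem:bulk}
There is $\gamma\in(0,1/5]$ such that the following holds for $\eta=n^{-\gamma}$
and $1\le N\le\eta^{-1/2}/2$.
\begin{enumerate}[label=(\alph*)]
\item With $\alpha,\beta$ taken from $\omega(m)$,
\[
Y(z,z')=\sum_{m\text{ central}}W(m)\prod_i\alpha_i^{z_i/d}\prod_j\beta_j^{z'_j/d}\ \Phi_m(z,z')+O(e^{-\sqrt n}).
\]
Here $\Phi_m-1$ is a power series whose coefficients of degree $t\ge0$ are
$O(\eta^{(t+1)/2})$. The same holds for $B\otimes B$, and $\omega(m)$ may be
replaced by any phase within distance $O(\eta)$.
\item $\sum_{m\text{ central}}W(m)\ge n^{-C}$.
\item For central $m$ and $\tilde m$, the sum of $W_2$ over the central types of
$B\otimes B$ with marginals $m,\tilde m$ is at most $C\,W(m)W(\tilde m)$.
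\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:tech}. Put
\[
\Lambda_B=\sum_{m\text{ central}}W(m)\,\theta_{\omega(m)} .
\]
This does not depend on $\Gamma$ or on the design, and
$\Lambda_B\ge n^{-O_k(1)}$.

\begin{lemma}\label{lem:moments}
If $C_2$ is a sufficiently large constant, independent of $k$ and $s$, then
\begin{align}
\E X_B&=\cN\sum_{m\text{ central}}W(m)\,\theta_{\omega(m)}\val_{\omega(m)}(\cT,H)+O_k\bigl((1+\cN)\Lambda_B/M\bigr),\label{eq:first}\\
\E X_B^2&\le O_k\bigl(\cN^2+1/M\bigr)\,\Lambda_B^2 .\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The expectation of $Z_B(G_\pi)$ is the sum, over the host spins $\sigma$, of
$Y(z,z')$ times the product of $B$ over the host edges. Substitute
Lemma~\ref{lem:bulk}(a). The error is at most $C^{M^3}e^{-\sqrt n}$, which is
negligible.

A left host vertex $x$ has $d-\deg(x)$ slots. It therefore receives the factor
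$\alpha(\sigma_x)^{1-\deg(x)/d}$, and a right vertex receives the analogous power
of $\beta$. These factors turn the weight of $\sigma$ into its probability under
$\E_\omega$ times $\prod K$.

Each count $z_i$ or $z'_j$ is a sum of $N$ marks. So the terms of degree $t$ in
$\Phi_m-1$ form a combination of products of $t$ marks. The coefficients of this
combination do not depend on the state, and their absolute values sum to
$O(\eta^{1/2})(CN\eta^{1/2})^t$. Hence the type $m$ contributes
\[
W(m)\Bigl(\Xi_\omega(\emptyset)+O(\eta^{1/2})\sum_{t\ge0}(CN\eta^{1/2})^t\max_{|I|=t}|\Xi_\omega(I)|\Bigr)
\]
to $\E X_B$, where $\omega=\omega(m)$. Choose $C_2$ so that $N\eta^{1/2}M^C\le1/M$
for all the constants $C$ that occur here, including that of
Lemma~\ref{lem:host}. That lemma now gives \eqref{eq:first}.

For the second moment, $Z_B(G_\pi)Z_B(G_{\tilde\pi})$ is a sum over two spin
assignments. The matching is common to both graphs. So we apply
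Lemma~\ref{lem:bulk}(a) to $B\otimes B$, giving each slot its pair of spins. For a
central type with marginals $m,\tilde m$, we use the phase
$\omega(m)\otimes\omega(\tilde m)$, which is within $O(\eta)$ by
Lemma~\ref{lem:phases}(c). A mark for a pair of spins is a product of two marks,
one in each host. Thus the sum over $(\pi,\tilde\pi)$ factors into products
$\Xi_{\omega(m)}(I)\,\Xi_{\omega(\tilde m)}(\tilde I)$ with $|I|=|\tilde I|=t$.

As before, the type contributes at most
$O_k(\cN^2+(1+\cN)^2/M)\,\theta_{\omega(m)}\theta_{\omega(\tilde m)}$ times its
weight $W_2$. Summing by Lemma~\ref{lem:bulk}(c) gives \eqref{eq:second}.
\end{proof}

\subsection{The reduction}\label{sec:red}

We fix the last constant, $s=20C_2+1$, and check that each $G_\pi$ looks random.
The following lemma is also proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:plant}
Let $F$ be a simple bipartite graph with $O(n^{1/10})$ vertices and maximum degree
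at most $3$. Suppose that every connected subgraph of $F$, with $v$ vertices say,
\begin{enumerate}[label=(\roman*)]
\item contains at most $C_0+v/40$ vertices whose degree in $F$ is $3$, and
\item has cycle rank at most $v/(40\ln n)$.
\end{enumerate}
Place $F$ at uniformly random vertices and half-edges, and match the other
half-edges uniformly. The result is within total variation distance $o(1)$ of the
configuration model.
\end{lemma}

Every host satisfies (i). Its vertices of degree $3$ lie in clusters, which are the
gadgets and the branch vertices of the pieces. A cluster has at most $C_0$
vertices, and distinct clusters are at distance at least $R$. A connected subgraph
that meets two or more clusters has at least $R/2$ vertices at distance less than
$R/2$ from each cluster that it meets. So it meets at most $2v/R$ clusters.

For (ii), fix an edge of $H$ and an allowed pair. The $s$ gadgets of this pair and
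the $s-1$ pieces between them form a \emph{chain}. Deleting one edge from the first
piece of every chain leaves a forest. A cycle through such an edge runs through the
whole chain, and so uses at least $2\ell(s-1)\ge40\ln n$ of its vertices. The
chains are disjoint, which gives (ii).

So after a random relabeling, the probability that $G_\pi$ is simple and the
assumed algorithm errs on it is $o(1)$. The probability that $G_\pi$ is
disconnected is also $o(1)$. Now undo the scaling of the blocks, multiplying $X_B$
and $\Lambda_B$ by $\|B\|^{dn}$, and put
\[
X=\sum_{B\text{ hard}}X_B,\qquad\Lambda=\sum_{B\text{ hard}}\Lambda_B .
\]
If all $G_\pi$ are connected, then \eqref{eq:blocks} and $\sum_\pi\mu(\pi)=0$ give
\begin{equation}\label{eq:X}
X=\sum_\pi\mu(\pi)Z_{A,D}(G_\pi).
\end{equation}
By \eqref{eq:second},
\begin{equation}\label{eq:X2}
\E X^2\le O_k(\cN^2+1/M)\,\Lambda^2 .
\end{equation}
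The algorithm accepts only simple graphs, so we need a lower bound on $X$ that
holds on that event.

\begin{lemma}\label{lem:simple}
If $\cN\ge1$, then for some design the following has probability at least $c_k$:
all $G_\pi$ are simple and connected, and $X\ge c_k\Lambda$.
\end{lemma}

\begin{proof}
Let $U$ be the set of bulk and padding vertices, and let $\Theta$ be the number of
$2$-cycles in $U$. The probability that some $G_\pi$ has a multiple edge outside
$U$ is $O_k(M^3/n)$. The variable $\Theta$ converges, with all moments, to a Poisson
variable of mean $\nu=(d-1)^2/2$. With probability $1-o(1)$ the $2$-cycles are
vertex-disjoint.

Fix $j$. Since $X$ is symmetric in the vertices of $U$ on each side,
\[
\E\Bigl[X\binom\Theta j\Bigr]=\Bigl(\frac{\nu^j}{j!}+o(1)\Bigr)\E[X\mid\mathcal C_j]+o(\|X\|_2),
\]
where $\mathcal C_j$ is the event that $j$ specified disjoint $2$-cycles are present
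on padding vertices. Conditioning on $\mathcal C_j$ adds these cycles to every
host. This multiplies $\Xi_\omega(\emptyset)$ by $(\E_\omega K^2)^j$, and it changes
the bound on $\Xi_\omega(I)$ by at most the same factor. So \eqref{eq:first} holds
for $\E[X_B\mid\mathcal C_j]$, with $(\E_\omega K^2)^j$ inserted in the sum. Note
that $\E_\omega K^2\le q$, since it is the sum of the squared singular values of
$P$.

The Bonferroni inequalities give
\[
\Bigl|\mathbf 1[\Theta=0]-\sum_{j<J}(-1)^j\binom\Theta j\Bigr|\le\binom\Theta J .
\]
The $L^2$ norm of the right side is arbitrarily small if $J$ is a large constant
and $n$ is large. By Cauchy-Schwarz and \eqref{eq:X2}, we obtain
\[
\E\bigl[X\,\mathbf 1[\Theta=0]\bigr]
=\cN\sum_B\|B\|^{dn}\sum_mW(m)\,\theta_{\omega(m)}\val_{\omega(m)}(\cT,H)\,e^{-\nu\E_{\omega(m)}K^2}+o(\cN\Lambda).
\]
Sum this over the $O_k(1)$ designs. By Lemma~\ref{lem:design}, the total is at
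least $(e^{-\nu q}-o(1))\cN\Lambda$. So for some design the expectation is at least
$c_k\cN\Lambda$. By \eqref{eq:X2} and Cauchy-Schwarz, the event that $\Theta=0$ and
$X\ge c_k\cN\Lambda/2$ has probability bounded below in terms of $k$. Removing the
events of probability $o(1)$ proves the lemma.
\end{proof}

We can now decide whether $\Gamma$ has a $k$-clique. For each design, sample the
random matching $T_k$ times, where $T_k$ is a large constant. Whenever all $G_\pi$
are simple and connected, compute $X$ from \eqref{eq:X} with the assumed algorithm.
Let $X^*(\Gamma)$ be the largest value of $|X|$ found, or $0$ if there is none.
Compute $X^*(\Gamma_0)$ in the same way, where $\Gamma_0$ consists of a $k$-clique
and $M-k$ isolated vertices. Accept if
\[
X^*(\Gamma)\ge M^{-1/8}X^*(\Gamma_0).
\]

There are $O_k(1)$ queries, so all of them are answered correctly with probability
$1-o(1)$. By Lemma~\ref{lem:simple}, \eqref{eq:X2} and Chebyshev's inequality, the
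following hold together with probability at least $0.9$:
\begin{itemize}
\item $c_k\Lambda\le X^*(\Gamma_0)\le M^{1/16}\Lambda$;
\item $X^*(\Gamma)\ge c_k\Lambda$ if $\cN\ge1$;
\item $X^*(\Gamma)\le M^{-1/4}\Lambda$ if $\cN=0$.
\end{itemize}
Then the answer is correct. The queries have $2M^{C_2}$ vertices, and $C_2$ does not
depend on $k$. The running time is therefore $O_k(M^C)$, contrary to
Hypothesis~\ref{hyp}. This proves the hardness part of Theorem~\ref{thm:main}.

\appendix

\section{Tractability part}\label{app:tract}

If $A$ is block-rank-$1$, then $\EVAL(A,D)$ is in polynomial time on all graphs by
Theorem~\ref{thm:gcd}. On the graphs considered here the answer has a closed form.
Write each block of $D^{1/d}AD^{1/d}$ as $xy^T$. For a connected $d$-regular
bipartite graph with $n$ vertices on each side, \eqref{eq:blocks} gives
\[
Z_{A,D}(G)=\sum_{\text{blocks}}\Bigl(\sum_ix_i^d\Bigr)^n\Bigl(\sum_jy_j^d\Bigr)^n .
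\]
So under Hypothesis~\ref{hyp}, the partition function of almost every such graph
either is determined by $n$ or is hard to compute.

\section{Three technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
(a) The exponents $p$ and $d$ are conjugate. Equality in H\"older's inequality
gives $Bv=u^{p-1}$ and $B^Tu=v^{p-1}$, with powers taken entrywise. So the supports
of $u$ and $v$ are each other's neighborhoods in the support of $B$. That graph is
connected, so $u,v>0$. The same equations give the marginals of $\rho_\omega$.
Compactness is clear.

(b) The kernel $K$ has rank at least $2$, so $\lambda>0$, and $\lambda\ge c$ by
compactness. Let $f,g$ be centered unit vectors with
$\langle f,Pg\rangle=\lambda$. Replace $u,v$ by $u(1+tf),v(1+tg)$. Then $u^TBv$
becomes $1+\lambda t^2$, and the product of the two norms becomes
$1+(p-1)t^2+O(t^3)$. Hence $\lambda\le p-1=1/(d-1)$.

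(c) Any two rows of $B$ are joined by walks of every large even length, so the
support of $B\otimes B$ is connected. Let $U,V\ge0$ be matrices of entrywise
$\ell_p$-norm $1$, and put $V'=VB^T$. Then
\[
\langle U,BV'\rangle\le\|BV'\|_d\le\Bigl(\sum_j\|V'_{\cdot j}\|_p^d\Bigr)^{1/d}
\le\Bigl(\sum_i\|V'_{i\cdot}\|_d^p\Bigr)^{1/p}\le\|V\|_p=1 .
\]
The third step is Minkowski's inequality with exponent $d/p=d-1>1$. If equality
holds throughout, that step forces $V'$ to have rank one. The first step then shows
that $U$, an entrywise power of $BV'$, has rank one. By symmetry so does $V$. Thus a
maximizer is a tensor product, and both factors must be maximizers. The converse is
immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
Suppose the bulk has $a_i$ left vertices of spin $i$ and $a'_j$ right vertices of
spin $j$. Counting matchings shows that $Y(z,z')$ is the sum of
\begin{equation}\label{eq:term}
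\binom{n_0}{a}\binom{n_0}{a'}\,
\frac{\prod_i(da_i+z_i)!\,\prod_j(da'_j+z'_j)!}{(dn_0+N)!}\,
\prod_{ij}\frac{B_{ij}^{m'_{ij}}}{m'_{ij}!}
\end{equation}
over $a$, $a'$, and the nonnegative integer matrices $m'$ on the support of $B$ with
row sums $da+z$ and column sums $da'+z'$. For $N=0$ the term \eqref{eq:term} is
$W(m')$.

For a distribution $\rho$ on the support of $B$, with marginals $\rho_L$ and
$\rho_R$, put
\[
\Psi(\rho)=d\sum_{ij}\rho_{ij}\ln\frac{B_{ij}}{\rho_{ij}}-(d-1)\bigl(\mathrm H(\rho_L)+\mathrm H(\rho_R)\bigr),
\]
where $\mathrm H$ is entropy. By Stirling's formula, \eqref{eq:term} equals
$\exp(n_0\Psi(\rho)+O(N\ln n))$ for $\rho=m'/(dn_0+N)$.

Put $u=\rho_L^{1/p}$ and $v=\rho_R^{1/p}$, and let $\hat\rho$ be the distribution
proportional to $u_iB_{ij}v_j$. Then
\[
\Psi(\rho)=d\ln(u^TBv)-d\,\mathrm{KL}(\rho\,\|\,\hat\rho).
\]
So $\Psi\le0$, with equality at the points $\rho_\omega$. Apply
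Theorem~\ref{thm:loj} to $1-u^TBv$, and Pinsker's inequality to the second term.
This gives
\begin{equation}\label{eq:loj}
\Psi(\rho)\le-c\,\min_\omega\|\rho-\rho_\omega\|_1^{\,C}.
\end{equation}
The same holds for $B\otimes B$. Choose $\gamma\le1/5$ with $C\gamma\le2/5$ for both
matrices.

(a) Fix a spanning tree of the support of $B$. There is an integer linear map
$\delta$ such that, whenever $\sum z_i=\sum z'_j$, the matrix $\delta(z,z')$ is
supported on this tree and has row sums $z$ and column sums $z'$. Write
$m'=m+\delta(z,z')$. If $m$ is not a central type, then $m'/(dn_0+N)$ is at distance
at least $\eta/2$ from every $\rho_\omega$. By \eqref{eq:loj}, all these terms
together are $O(e^{-\sqrt n})$.

If $m$ is central, its entries on the support are at least $cn$, so $m'\ge0$. For a
large $x$ and $y>0$, put
\[
G_{x,y}(\zeta)=\frac{\Gamma(x+\zeta+1)}{\Gamma(x+1)\,y^{\zeta}},
\]
where $\Gamma$ here denotes the gamma function, and define
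\[
\Phi_m(z,z')=\frac{\prod_iG_{da_i,\,dn_0\alpha_i}(z_i)\ \prod_jG_{da'_j,\,dn_0\beta_j}(z'_j)}
{G_{dn_0,\,dn_0}(N)\ \prod_{ij}G_{m_{ij},\,dn_0\rho_\omega(i,j)}(\delta_{ij}(z,z'))} .
\]
We have $B_{ij}/\rho_\omega(i,j)=1/(u_iv_j)$, $\alpha_i/u_i=\alpha_i^{1/d}$ and
$\beta_j/v_j=\beta_j^{1/d}$. Hence \eqref{eq:term} equals
$W(m)\prod\alpha_i^{z_i/d}\prod\beta_j^{z'_j/d}\,\Phi_m(z,z')$.

In each factor of $\Phi_m$ we have $x\ge cn$ and $x/y=1+O(\eta)$. For complex
$\zeta=O(\eta^{-1/2})$, Stirling's formula gives
\[
\ln G_{x,y}(\zeta)=\zeta\ln(x/y)+O\bigl((1+|\zeta|^2)/x\bigr)=O(\eta^{1/2}).
\]
So $\Phi_m$ is analytic and equal to $1+O(\eta^{1/2})$ on the polydisc of radius
$\eta^{-1/2}$. Cauchy's estimates give the bound on its coefficients.

(b) Round $n_0\rho_\omega$ to an integer matrix with the same total and support, and
multiply by $d$. This gives a central type with $\Psi\ge-O(1/n)$.

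(c) Let $B$ have $e$ nonzero entries. For central types, Stirling's formula gives
\begin{equation}\label{eq:prefactor}
W(m)=\Theta(n^{(1-e)/2})\exp\bigl(n_0\Psi(m/(dn_0))\bigr),
\end{equation}
and the same holds for $W_2$ with $e^2$ in place of $e$. Let $\rho,\tilde\rho$ be
the normalizations of $m,\tilde m$. Write the normalization of a central type of
$B\otimes B$ with these marginals as $(\rho\otimes\tilde\rho)(1+\psi)$. Then
$\psi=O(\eta)$, and $\psi$ is centered in each of the two copies.

Its exponent, minus $\Psi(\rho)+\Psi(\tilde\rho)$, is $-dI+(d-1)(I_L+I_R)$. Here
$I$, $I_L$ and $I_R$ are the mutual informations between the two copies of the
edge, of its left spin, and of its right spin. Up to factors $1+o(1)$, they equal
$\|\psi\|^2/2$, $\|\psi_L\|^2/2$ and $\|\psi_R\|^2/2$. The norms are those of
$L^2(\rho\otimes\tilde\rho)$, and $\psi_L,\psi_R$ are the projections of $\psi$ to
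the functions of the two left spins, or of the two right spins, that are centered in
each copy.

By Lemma~\ref{lem:phases}(b), the cosine of the angle between these two subspaces
is at most $(d-1)^{-2}+o(1)$. Hence
$\|\psi_L\|^2+\|\psi_R\|^2\le(1+(d-1)^{-2}+o(1))\|\psi\|^2$, and
\[
-dI+(d-1)(I_L+I_R)\le-\frac12\Bigl(1-\frac1{d-1}-o(1)\Bigr)\|\psi\|^2\le-\frac{\|\psi\|^2}5 .
\]
So $W_2/(W(m)W(\tilde m))\le Cn^{-(e-1)^2/2}\exp(-n_0\|\psi\|^2/5)$. The integer
matrices with the given marginals lie in an affine lattice of dimension $(e-1)^2$.
The sum of this Gaussian bound over that lattice is $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
We use the second moment method. Let $\phi,\phi'$ be independent random placements
of $F$. The second moment of the likelihood ratio is at most
$(1+o(1))\,\E(dn)^{e}$, where $e$ is the number of pairs of half-edges prescribed by
both placements. These pairs form a subgraph $J$ of $F$, together with an embedding
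$\iota:J\to F$.

Write $(d)_j=d(d-1)\cdots(d-j+1)$. If $J$ has $v$ vertices, the probability that
$\phi$ agrees with $\phi'\iota$ on $J$ is at most
$(1+o(1))\,n^{-v}\prod_x1/(d)_{\deg_Jx}$. This bound and the weight $(dn)^e$ both
factor over the components of $J$. So the second moment is at most
$(1+o(1))\exp(\sum w)$. The sum is over the pairs $(J,\iota)$ with $J$ connected and
not a single vertex, and
\[
w=n^{e-v}\prod_{x\in J}\frac{d^{\deg_J(x)/2}}{(d)_{\deg_Jx}} .
\]
It suffices to show that $\sum w=o(1)$.

Call $x\in J$ \emph{special} if $x$ or $\iota(x)$ has degree $3$ in $F$. By (i), the
number $j$ of special vertices is at most $2C_0+v/20$. The graph $J$ has at most $j$
vertices of degree $3$, and so at most $j+2$ leaves. The factor of a vertex in $w$
is at most $1$, and it is at most $1/2$ if the vertex has degree $2$ in $J$. With
(ii) this gives
\[
w\le n^{-1}\exp(v/40)\,2^{-v}\,4^{j+1}.
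\]

Now generate a random pair $(J,\iota)$ by exploration. Choose a first vertex and its
image uniformly. At that vertex, and at each special vertex reached, choose
uniformly one of the at most $34$ partial injections from its edges to the edges at
its image. At any other vertex there is at most one way to continue, and we take it
with probability $3/4$. A given pair is produced with probability at least
$|V(F)|^{-2}34^{-j-1}(3/4)^v4^{-j-2}$.

The ratio of $w$ to this probability is
\[
O\bigl(|V(F)|^2/n\bigr)\cdot\exp(v/40)\,(2/3)^v\,544^{\,j}=O\bigl(|V(F)|^2/n\bigr),
\]
because $1/40+(\ln544)/20<\ln(3/2)$. The probabilities sum to at most $1$, so
$\sum w=O(|V(F)|^2/n)=o(1)$.
\end{proof}

\section{Hardness on non-bipartite random regular graphs}\label{app:nonbip}

We first justify the two examples of the condition in Theorem~\ref{thm:nonbip}. If
$A$ is positive semidefinite, then $u^TBv\le\max(u^TBu,v^TBv)$. Also, every phase
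$(u,v)$ defines a Markov field on the $d$-regular tree that is a Gibbs measure, and
so does $(v,u)$. If the Gibbs measure is unique, then $\alpha=\beta$, and so $u=v$.

\begin{proof}[Proof of Theorem~\ref{thm:nonbip}]
There is a single block $B$, and $Z_{A,D}=Z_B$ on $d$-regular multigraphs, a loop at
a vertex of spin $i$ having weight $B_{ii}$. We follow Section~\ref{sec:hard}, with
only the maximizers $u=v$ as phases. The hosts are unchanged. We take
$n=2M^{C_2}$ vertices in all, of which $n_0=n-2M^3$ are in the bulk, and we match
all slots and bulk half-edges without regard to sides. The number of slots is even.

Lemmas~\ref{lem:nongauss} to~\ref{lem:host} concern only the host and a phase, so
they still hold. By Lemma~\ref{lem:phases}(c), the symmetric maximizers for
$B\otimes B$ are the products of symmetric maximizers for $B$. The proof of
Lemma~\ref{lem:plant} applies as written, since $e$ given pairs are present with
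probability $(1+o(1))(dn)^{-e}$ in this model too. Two steps change.

\emph{The bulk.} A type is now a symmetric matrix with even diagonal. Let $z$ count
the spins of all $2N$ slots. The term \eqref{eq:term} becomes
\[
\binom{n_0}{a}\,\frac{\prod_i(da_i+z_i)!}{(dn_0+2N-1)!!}\
\prod_{i<j}\frac{B_{ij}^{m'_{ij}}}{m'_{ij}!}\ \prod_i\frac{(B_{ii}/2)^{m'_{ii}/2}}{(m'_{ii}/2)!}.
\]
Its exponent is $n_0\Psi/2$. We get \eqref{eq:loj} for symmetric $\rho$ by applying
Theorem~\ref{thm:loj} to $1-u^TBu$, whose minimum is $0$ by hypothesis. For part
(b) of Lemma~\ref{lem:bulk}, we round to a symmetric matrix with entries divisible
by $2d$.

The graph with adjacency pattern $B$ is connected and not bipartite, and the same is
true for $B\otimes B$. We define $\delta(z)$ on a spanning tree together with one
edge or loop that closes an odd cycle. This map is linear, and its edge
multiplicities are integers whenever $\sum z_i$ is even. Dividing by $W(m)$ gives
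$\prod\alpha_i^{z_i/d}\,\Phi_m(z)$. Here $\Phi_m$ is again a product of factors
$G_{x,y}^{\pm1}$ with $x\ge cn$ and $x/y=1+O(\eta)$, up to a constant factor
$1+O(N^2/n)$. So part (a) holds.

For part (c), let $e$ and $e_2$ be the numbers of unordered pairs in the supports of
$B$ and $B\otimes B$. The prefactors in \eqref{eq:prefactor} are $n^{(1-e)/2}$ and
$n^{(1-e_2)/2}$. Fixing both marginals leaves a lattice of dimension $e_2-2e+1$. The
quadratic bound on the exponent is halved, and the sum is again $O(1)$.
Lemma~\ref{lem:moments} follows as before.

\emph{Simplicity.} In Lemma~\ref{lem:simple} we let $\Theta$ count both loops and
$2$-cycles in $U$. Their Poisson means are $\nu_1=(d-1)/2$ and $\nu_2=(d-1)^2/4$.
A loop added to the padding multiplies $\Xi_\omega(\emptyset)$ by
$\sum_i\alpha_iK(i,i)$, the trace of $P$, which lies in $[0,q]$. The factor
$e^{-\nu\E_\omega K^2}$ is therefore replaced by
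$\exp(-\nu_1\operatorname{tr}P-\nu_2\E_\omega K^2)$. This is still independent of
the design and bounded below by a positive constant.

The rest of the reduction is unchanged.
\end{proof}

\end{document}
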